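\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,fullpage,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\renewcommand{\H}{\mathcal H}
\newcommand{\W}{\mathbf W}
\newcommand{\m}{\mathfrak m}
\newcommand{\ta}{\mathfrak a}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\yy}{\mathbf y}
\newcommand{\zz}{\mathbf z}
\newcommand{\NN}{\mathbf N}
\newcommand{\BB}{\mathbf B}
\newcommand{\bA}{\mathbf A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\sS}{\mathsf S}
\newcommand{\err}{\mathrm{err}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{The optimal time scale of the NLS approximation for two dimensional deep gravity waves}
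\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the cubic nonlinear Schr\"odinger (NLS) approximation for two dimensional
gravity waves on deep water, for wave packets of amplitude and bandwidth $\epsilon$.
We prove that for every $H^3$ envelope it holds up to time
$c\,\epsilon^{-2}\log^3(1/\epsilon)$, and that this is optimal: on a time interval of
length $C\epsilon^{-2}\log^3(1/\epsilon)$ there may be no water wave at all which follows
the NLS solution with an error $\epsilon^{1+\delta}$. For exponentially localized
envelopes, with or without solitons, the approximation lasts for a time $\epsilon^{-2-\delta}$.
\end{abstract}

\maketitle

\section{Introduction}

Consider a gravity wave on deep water, in two space dimensions, whose amplitude is
$\epsilon\ll1$ and whose spectrum lies within $O(\epsilon)$ of a single wave number. Its
envelope is expected to follow the focusing cubic NLS. The envelope changes on the cubic
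time scale $\epsilon^{-2}$, whereas the terms omitted in the derivation need the quartic
time $\epsilon^{-3}$ to add up to a leading order effect. We ask where, between these two
scales, the approximation ends.

The formal derivation goes back to Zakharov~\cite{zak}, and in finite depth to Hasimoto and
Ono~\cite{ho}. Totz and Wu~\cite{TW} justified it for deep water; see \cite{DSW,Dull} for
finite depth and \cite{Su} for envelopes which do not decay. We start from the theorem of
Ifrim and Tataru~\cite{IT}, who allow any $H^3$ envelope and obtain an error
$\epsilon^{3/2}$ for $|t|\le T\epsilon^{-2}$, with $T$ large but fixed. Their constants come
from Gronwall's inequality and are exponential in $T$, so that argument cannot go past
$T\approx\log(1/\epsilon)$. Logarithmically long times are reached by Chen and Su~\cite{CS}
near periodic Stokes waves, where the exponential growth is real. Hofbauer and
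Schneider~\cite{HS} go beyond the NLS time scale for the KdV equation, using its
integrability. The lifespan of the water wave is not the obstacle: smooth packets have
Sobolev size $\epsilon^{1/2}$, so they exist for a time of order $\epsilon^{-3}$ by the work
of Deng, Ionescu and Pusateri~\cite{DIP}.

We show that for $H^3$ envelopes the answer is $T\approx\log^3(1/\epsilon)$, with matching
upper and lower bounds for the growth of the error.

\subsection{Water waves in holomorphic coordinates}

The fluid is incompressible, irrotational and infinitely deep, the gravity is $1$, and there
is no surface tension. A conformal map from the lower half-plane parametrizes the surface as
$\alpha+W(t,\alpha)$, and $Q$ is the trace of the complex velocity potential. Both functions
are \emph{holomorphic}, that is, they have only negative frequencies. Let $P$ be the
projection to negative frequencies and $\bar P=I-P$. The equations are (see \cite{HIT})
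\begin{equation}\label{ww}
\left\{\begin{aligned}
&W_t+F(1+W_\alpha)=0,\\
&Q_t+FQ_\alpha-iW+P\big[J^{-1}|Q_\alpha|^2\big]=0,
\end{aligned}\right.
\qquad F=P\Big[\frac{Q_\alpha-\bar Q_\alpha}{J}\Big],\quad J=|1+W_\alpha|^2 .
\end{equation}
We write
\[
\W=W_\alpha,\qquad V=Q_\alpha,\qquad R=\frac{V}{1+\W},\qquad Y=\frac{\W}{1+\W}.
\]
The energy space is $\H=L^2\times\dot H^{1/2}$, and $\H^k$ consists of the pairs whose
derivatives up to order $k$ are in $\H$. By a solution we mean $(W,Q)\in C(\H)$ with
$(\W,R)\in C(\H^1)$. Hunter, Ifrim and Tataru~\cite[Theorem 1]{HIT} proved that the equations
for $(\W,R)$ are locally well-posed in $\H^k$ for each $k\geq1$, and that the solution can be
continued as long as $|1+\W|$ stays away from zero and the $\H^1$ norm stays bounded. One
recovers $(W,Q)$ by integrating \eqref{ww} in time.

\subsection{The NLS approximation and the main results}

Let $U$ solve
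\begin{equation}\label{nls}
\Big(i\partial_t+\frac18\partial_x^2\Big)U=-\frac12|U|^2U,\qquad U(0)=U_0 .
\end{equation}
By the conservation laws \cite{ZS,KT}, the $H^k$ norm of $U(t)$ is bounded for all times in
terms of that of $U_0$. The associated wave packet is
\[
Y^\epsilon(t,\alpha)=\epsilon\,e^{i(t-\alpha)}\,U\big(\epsilon^2t,\epsilon(\alpha-t/2)\big).
\]
It has $L^2$ size $\epsilon^{1/2}$, and $Y^\epsilon_\alpha\approx-iY^\epsilon$. We measure the
error in the norms of \cite{IT},
\[
d(t)=\|(W-Y^\epsilon,Q-Y^\epsilon)\|_{\H}+\|(\W+iY^\epsilon,R+iY^\epsilon)\|_{\H^1}.
\]
Fix a constant $C_0$. We call a solution \emph{admissible} if its data satisfy
\[
d(0)\le C_0\epsilon^{3/2},\qquad \|(\W,R)(0)\|_{\H^N}\le C_0,\qquad N=400 .
\]
This asks for no extra regularity of the envelope. If $C_0$ is large in terms of
$\|U_0\|_{H^3}$, one may take both $W(0)$ and $Q(0)$ to be the part of $Y^\epsilon(0)$ at
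frequencies $|\xi+1|\le1/10$. By reversibility we consider only $t\geq0$.

\begin{theorem}\label{t:main}
There are universal constants $c,C>0$ with the following property. Let $U_0\in H^3$ with
$\|U_0\|_{L^2}^2\le\m$, and let $\epsilon\le\epsilon_0(\|U_0\|_{H^3},\m,C_0)$. Then every
admissible solution of \eqref{ww} exists for
\[
0\le t\le c\,\m^{-2}\epsilon^{-2}\log^3(1/\epsilon),
\]
and on this interval
\[
d(t)\lesssim\epsilon^{3/2}\exp\big(C(\m^2\epsilon^2t)^{1/3}\big)\le\epsilon^{3/2-1/500}.
\]
The implicit constant depends only on $\|U_0\|_{H^3}$, $\m$ and $C_0$.
\end{theorem}

For bounded $\epsilon^2t$ this gives the main theorem of \cite{IT}. One might hope to reach
the quartic time, or at least to gain a power of $\epsilon$. This is false, even if one is free
to choose the water wave.

\begin{theorem}\label{t:sharp}
a) There is a universal $c_1>0$ with the following property. For $\m>0$ and $T\geq T_0(\m)$
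there is $U_0\in H^\infty$, with $\|U_0\|_{L^2}^2\le\m$ and $\|U_0\|_{H^k}\le C(k,\m)$ for all
$k$, such that for $\epsilon\le T^{-20}$ every solution of \eqref{ww} on $[0,T\epsilon^{-2}]$
satisfies
\[
\sup_{0\le t\le T\epsilon^{-2}}d(t)\geq
\min\big\{\epsilon^{3/2}\exp\big(c_1(\m^2T)^{1/3}\big),\ \epsilon T^{-5}\big\}.
\]

b) Let $\varpi(\epsilon)\to\infty$ as $\epsilon\to0$. For $U_0$ in a dense $G_\delta$ subset of
$H^\infty$ and for every $\delta>0$, there are arbitrarily small $\epsilon$ for which no solution
of \eqref{ww} satisfies $d(t)\le\epsilon^{1+\delta}$ throughout
$[0,\varpi(\epsilon)\epsilon^{-2}\log^3(1/\epsilon)]$.
\end{theorem}

At $T=C\m^{-2}\log^3(1/\epsilon)$ with $C$ large, part a) gives an error of at least
$\epsilon T^{-5}$. Thus the time scale in Theorem~\ref{t:main}, its dependence on the mass, and
the growth of the error are all sharp up to the values of $c$ and $C$. Part b) shows that a
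single smooth envelope, independent of $\epsilon$, typically does no better. For localized
envelopes one does gain a power.

\begin{theorem}\label{t:loc}
Let $U_0\in H^3$. Assume either that $e^{\gamma|x|}U_0\in L^1$ for some $\gamma>0$, or that
$U_0\in L^1$ and its Zakharov--Shabat problem has no spectral singularities. Then there is
$k=k(U_0)$ such that for small $\epsilon$ every admissible solution exists and satisfies
\[
d(t)\lesssim\epsilon^{3/2}\langle\epsilon^2t\rangle^{k},\qquad 0\le t\le\epsilon^{-2-1/(500k)} .
\]
\end{theorem}

Here the envelope may be large and may contain any number of solitons. We do not claim that
this exponent is optimal. We also note that Theorem~\ref{t:sharp} concerns errors
$O(\epsilon^{1+\delta})$, the range considered in \cite{IT}. It does not exclude that some
water wave follows $Y^\epsilon$ for longer with a cruder accuracy.

\subsection{The steps of the proof}

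Let $S(t,s)$ be the real linear propagator of the linearization of \eqref{nls} around $U$, and
\[
\sS(T)=\sup_{0\le s\le t\le T}\|S(t,s)\|_{L^2\to L^2}.
\]
The first step is a bound for $\sS$.

\begin{proposition}\label{p:lin}
If $U_0\in H^3$ and $\|U_0\|^2_{L^2}\le\m$, then $\sS(T)\le C\exp(C(\m^2T)^{1/3})$ with $C$
universal. Under the hypotheses of Theorem~\ref{t:loc}, $\sS(T)$ grows at most polynomially.
\end{proposition}

Heuristically, a plateau of height $h$ and unit mass has length $h^{-2}$. It is modulationally
unstable at the rate $h^2$, during the time $h^{-3}$ which waves of speed $h$ need to cross it.
This accounts for the power $1/3$.

The second step shows that $\sS$ is the only source of superpolynomial growth in the water
wave problem.

\begin{theorem}\label{t:transfer}
Let $U_0\in H^3$, $\epsilon\le\epsilon_0(\|U_0\|_{H^3},C_0)$ and $T\geq1$, and assume that
$T\sS(T)\le\epsilon^{-1/500}$. Then every admissible solution exists on $[0,T\epsilon^{-2}]$,
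and there $d(t)\lesssim T^2\sS(T)\epsilon^{3/2}$.
\end{theorem}

Theorems~\ref{t:main} and \ref{t:loc} follow by taking $T=\max\{1,\epsilon^2t\}$. To prove
Theorem~\ref{t:transfer} we have to avoid Gronwall's inequality at the rate $\epsilon^2$. At high
frequencies we use a null structure in the energy estimates, which comes from Wu's
work~\cite{Wu}. At the other frequencies away from $-1$ we use the difference of the group
velocities. The normal form is that of \cite{HIT,IT}.

Theorem~\ref{t:sharp} is proved by an argument of Melnikov type~\cite{Mel}. The first correction
to \eqref{nls} contains the nonlocal mean flow term of Dysthe~\cite{Dys}, through which a distant
packet acts on a multiple pole soliton of high order. We show that no choice of data can
compensate for this.

Section~\ref{s:lin} contains the proof of Proposition~\ref{p:lin}. The high frequency energy
estimate is in Section~\ref{s:energy}, and the normal form analysis is in Section~\ref{s:nf}.
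We prove Theorem~\ref{t:transfer} in Section~\ref{s:exact} and Theorem~\ref{t:sharp} in
Section~\ref{s:sharp}. Throughout, $D=-i\partial$ and
\[
|f|_k=\|\langle\xi\rangle^k\hat f\|_{L^1}\lesssim\|f\|_{H^{k+1}} .
\]
Multilinear Fourier multipliers are estimated by Young's inequality on the Fourier side, with one
factor in a Sobolev norm and the others in the norms $|\cdot|_k$. Only the size of their symbols
matters. Auxiliary notation is local to each section.

\section{The linearized NLS equation}\label{s:lin}

The function $u(t,x)=\sqrt2\,U(8t,x)$ solves
\begin{equation}\label{nls2}
iu_t+u_{xx}+2|u|^2u=0 .
\end{equation}
The scaling $u\mapsto\theta u(\theta^2t,\theta x)$ preserves $\|u\|_{L^2}^4t$ and the norm of the
linearized propagator, so we may assume that $\|u\|_{L^2}\le1$. The linearized equation is the
case $w=\bar v$ of
\begin{equation}\label{clin}
iv_t+v_{xx}+4|u|^2v+2u^2w=0,\qquad -iw_t+w_{xx}+4|u|^2w+2\bar u^2v=0 .
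\end{equation}
We express its kernel through squared eigenfunctions. This idea is classical \cite{Kaup}. As in
Bilman and Miller~\cite{BM}, we use the solution of the Lax system which is normalized at a point.

\subsection{The Lax system}

Equation \eqref{nls2} is the compatibility condition \cite{ZS} for
\begin{equation}\label{lax}
\phi_x=\begin{pmatrix}-i\lambda&u\\-\bar u&i\lambda\end{pmatrix}\phi,\qquad
\phi_t=\begin{pmatrix}-2i\lambda^2+i|u|^2&2\lambda u+iu_x\\
-2\lambda\bar u+i\bar u_x&2i\lambda^2-i|u|^2\end{pmatrix}\phi .
\end{equation}
Substitution shows that if $\phi$ and $\psi$ solve \eqref{lax}, then
$\phi\circ\psi:=(\phi_1\psi_1,-\phi_2\psi_2)$ solves \eqref{clin}. Let $\Psi(\lambda;t,x)$ be the
matrix solution with $\Psi(\lambda;0,0)=I$. It is entire in $\lambda$, and
\begin{equation}\label{sym}
\Psi(\bar\lambda)=\sigma\overline{\Psi(\lambda)}\sigma^{-1},\qquad
\sigma=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
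\end{equation}

Set $\vartheta=\lambda x+2\lambda^2t$. For $\Im\lambda>0$ we have the Jost solutions
$e^{-i\vartheta}m$ and $e^{i\vartheta}n$, where $m\to e_1$ as $x\to-\infty$ and $n\to e_2$ as
$x\to+\infty$. At each time $m$ is obtained by iterating
\begin{equation}\label{volterra}
m_1(x)=1+\int_{-\infty}^xum_2\,dy,\qquad
m_2(x)=-\int_{-\infty}^xe^{2i\lambda(x-y)}\bar um_1\,dy,
\end{equation}
which only requires $u\in L^2$, and $n$ is obtained in the same way. The second equation in
\eqref{lax} preserves the normalizations, since $u$ and $u_x$ vanish at infinity. The Wronskian
$\ta(\lambda)=\det(m,n)=m_1(+\infty)$ is independent of $(t,x)$. From
$\partial_x|m|^2=-4\Im\lambda\,|m_2|^2$, its analogue for $n$, and \eqref{volterra}, we get
\begin{equation}\label{jost}
|m|,\ |n|,\ |\ta|\le1,\qquad |\ta-1|\le\frac1{2\Im\lambda}.
\end{equation}
An integration by parts in the formula for $m_2$ gives
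\begin{equation}\label{jost2}
|m-e_1|+|n-e_2|+|\ta-1|\le C(\eta_0,\|u\|_{L^\infty H^1})\,|\lambda|^{-1},\qquad
\Im\lambda\geq\eta_0>0 .
\end{equation}
In terms of these solutions,
\[
\Psi=e^{i\vartheta}Z_++e^{-i\vartheta}Z_-,\qquad
Z_+=\frac{n(t,x)\,(-m_2,m_1)(0,0)}{\ta},\qquad Z_-=\frac{m(t,x)\,(n_2,-n_1)(0,0)}{\ta}.
\]
We extend this splitting to $\Im\lambda<0$ by \eqref{sym}, and extend $\mathcal G=-\log|\ta|$ to be
even in $\Im\lambda$. Then $\|Z_\pm\|\le e^{\mathcal G}$, and $\|Z_\pm\|\le2$ for
$|\Im\lambda|\geq1$. For $t>0$,
\[
\Im\vartheta=4t(\Re\lambda-\lambda_0)\Im\lambda,\qquad\lambda_0=-\frac x{4t}.
\]

\begin{lemma}\label{l:psi}
Let $\Psi_*(t)$ be the supremum of $\|\Psi(\lambda_0+i\eta;t,x)\|$ over $x\in\R$ and $|\eta|\le1$.
Then $\Psi_*(t)\le\exp(C\langle t\rangle^{1/3})$. Under the hypotheses of Theorem~\ref{t:loc},
$\Psi_*$ grows at most polynomially. Both bounds are unchanged if $u$ is translated in $(t,x)$.
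\end{lemma}

\begin{proof}
The function $\log\|\Psi\|$ is subharmonic, and it is at most $\log2+|\Im\vartheta|+\mathcal G$. By
the canonical factorization of bounded analytic functions \cite[Chapter II]{Gar},
\[
\mathcal G(\lambda)=\sum_j\log\Big|\frac{\lambda-\bar\lambda_j}{\lambda-\lambda_j}\Big|
+\int\frac{\Im\lambda\,d\nu(s)}{|\lambda-s|^2}+c\Im\lambda,\qquad \Im\lambda>0,
\]
where $\lambda_j$ are the zeros of $\ta$, $\nu\geq0$ and $c\geq0$. Put $\eta_j=\Im\lambda_j$.
Letting $\lambda\to i\infty$ and using \eqref{jost} and Fatou's lemma, we find $c=0$ and
$2\sum\eta_j+\nu(\R)\le1/2$. Hence the integral of $\mathcal G$ over any horizontal line is at
most $\pi/2$.

Let $h=\langle t\rangle^{-1/3}$ and $\lambda=\lambda_0+i\eta$, where we may assume $\eta\geq0$. If
$\eta\le2h$, we average over the disc of radius $h$ centered at $\lambda$. There
$|\Im\vartheta|\le12th^2\lesssim1/h$, and the mean of $\mathcal G$ is at most $1/h$.

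If $\eta>2h$, we average over the circle of radius $r=h^2/\eta\le\eta/4$. Again
$|\Im\vartheta|\lesssim th^2$. The measure $\nu$ contributes at most $1/\eta$ to the mean of
$\mathcal G$, and the zero $\lambda_j$ contributes at most
\[
\log\Big(1+\frac{2\eta_j}{\max\{r,|\lambda-\lambda_j|\}}\Big)
\lesssim\frac{\eta_j}\eta\log\Big(2+\frac\eta r\Big)\lesssim\frac{\eta_j}h .
\]
To see the first inequality, use $|\lambda-\lambda_j|\geq\eta/2$ if $\eta_j\le\eta/2$, and the
concavity of the logarithm otherwise. Summation proves the first bound.

If $U_0\in L^1$, then $\ta$ is continuous in the closed upper half-plane and tends to $1$ at
infinity. Its real zeros are, by definition, the spectral singularities. If
$e^{\gamma|x|}U_0\in L^1$, then $\ta$ extends holomorphically across $\R$. So in both cases of
Theorem~\ref{t:loc} we have $|\ta(\lambda)|\gtrsim\prod\min\{1,|\lambda-\lambda_j|\}$, with a
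finite product. We now average over the disc of radius $1/\langle t\rangle$. There
$|\Im\vartheta|\lesssim1$, and the mean of $\mathcal G$ is $O(\log(2+t))$. Finally, $\ta$ is
invariant under translations of $u$.
\end{proof}

\subsection{The kernel}

\begin{lemma}\label{l:kernel}
For $t>0$ the system \eqref{clin} has a distributional solution $G=(G_1,G_2)$ such that
$G(t)\to(\delta_0,0)$ in $\mathcal S'$ as $t\to0$, and $|G(t,x)|\lesssim t^{-1/2}+\Psi_*(t)^2$.
\end{lemma}

\begin{proof}
Write $\chi=\Psi e_1=\chi_++\chi_-$, where $\chi_\pm=e^{\pm i\vartheta}Z_\pm e_1$. Formally $G$ is
$-1/\pi$ times the integral of $\chi\circ\chi$ over a vertical line. Precisely, for
$\Im\lambda_*\geq1$ we set
\[
-\pi G=\int_{\bar\lambda_*}^{\lambda_*}\chi\circ\chi\,d\lambda+I_+(\lambda_*)-I_-(\bar\lambda_*),
\]
where the tails are integrals along rays,
\[
I_\pm(z)=\int_z^{z\pm e^{i\pi/4}\infty}\!\!\chi_+\circ\chi_+\,d\lambda
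+2\int_z^{z\pm i\infty}\!\!\chi_+\circ\chi_-\,d\lambda
+\int_z^{z\pm e^{3i\pi/4}\infty}\!\!\chi_-\circ\chi_-\,d\lambda .
\]
On the slanted rays the integrands have Gaussian decay. With $\rho=|m_2|+|n_1|$, taken at
$\lambda$ or $\bar\lambda$, the middle integrand satisfies
\[
|\chi_+\circ\chi_-|\lesssim\rho(t,x)\rho(0,0),
\]
which is $O(|\lambda|^{-2})$ by \eqref{jost2}. By Cauchy's theorem $G$ is independent of
$\lambda_*$. For fixed $\lambda_*$ the integrals converge locally uniformly in $t>0$ and $x$, so
$G$ solves \eqref{clin}.

To estimate $G$ we take $\lambda_*=\lambda_0+i$. The segment contributes $O(\Psi_*^2)$. At distance
$r$ along a slanted ray the integrand is $O(e^{-4tr^2})$, which gives $O(t^{-1/2})$. By
\eqref{volterra}, $\rho$ is bounded by Laplace transforms of translates of $|u|$, evaluated at
$2|\Im\lambda|$. The Laplace transform is bounded in $L^2(\R_+)$, so the vertical rays contribute
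$O(1)$.

It remains to identify the data. Here the constants may depend on $u$, and $t\le1$. For $u=0$ the
formula gives the free kernel $G^0=((4\pi it)^{-1/2}e^{ix^2/4t},0)$. By \eqref{jost2}, the tails
contribute to $G-G^0$ at most a multiple of
\[
\int_0^\infty\frac{e^{-4tr^2}\,dr}{\langle\lambda_0\rangle+r}+\frac1{\langle\lambda_0\rangle}
\lesssim\log\Big(1+\frac{t^{1/2}}{|x|}\Big)+\frac1{\langle\lambda_0\rangle}.
\]
The contribution of the segment is bounded, by Lemma~\ref{l:psi}. For $x\neq0$ it tends to zero as
$t\to0$, by \eqref{jost2} and dominated convergence, because $|\lambda_0|\to\infty$ and
$|e^{i\vartheta}|=1$ on the segment. Thus $G-G^0\to0$ in $\mathcal S'$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lin}]
Here $S$ denotes the linearized propagator for \eqref{nls2}. Let $T\geq1$, and let $K\geq1$ be the
bound for $\Psi_*^2$ on $(0,T]$ given by Lemma~\ref{l:psi}. The potential terms in \eqref{clin},
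applied to $G$, belong to $L^1([0,T];L^2)$. So $G$ satisfies Duhamel's formula relative to the free
flow. We repeat the construction at an arbitrary base point $(s,y)$. For $f\in C_c^\infty$, the
function $\int G_1f\,dy+\overline{\int G_2f\,dy}$ satisfies the Duhamel formula for the linearized
equation. It is therefore continuous in $L^2$ and equal to $S(t,s)f$. Hence
\[
\|S(t,s)\|_{L^1\to L^\infty}\lesssim(t-s)^{-1/2}+K,\qquad0<t-s\le T .
\]
Now let $f\in L^2$, $v=S(t,0)f$ and $v^0=e^{it\partial_x^2}f$. Then $v-v^0$ solves the linearized
equation with a source whose $L^1_x$ norm is $O(\|v^0\|_{L^\infty_x})$. By Young's inequality in
time and the $L^4_tL^\infty_x$ Strichartz estimate,
\[
\|v\|_{L^2([0,T];L^\infty)}\lesssim TK\|v^0\|_{L^2([0,T];L^\infty)}\lesssim T^{5/4}K\|f\|_{L^2}.
\]
Since $\frac d{dt}\|v\|_{L^2}^2\le4\|v\|_{L^\infty}^2$, it follows that
$\|S(t,0)\|_{L^2\to L^2}\lesssim T^{5/4}K$ for $t\le T$. The same holds for any initial time.
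\end{proof}

\section{Energy estimates}\label{s:energy}

We need an energy whose growth, at the highest order, is slower than cubic for a wave packet.
The quintic inequality of \cite{DIP} provides this in Eulerian variables. The following weaker
statement is enough here, and it has a short proof in holomorphic variables. Set
\[
\bA=|Y|_2+|R|_2,\qquad\cN=\|Y\|_{H^N}+\|R\|_{H^{N+1/2}},\qquad
\cN'=\|Y\|_{H^{N-1/2}}+\|R\|_{H^N}.
\]

\begin{proposition}\label{p:energy}
There is a functional $E\geq0$ such that, as long as $\bA\ll1$, solutions of \eqref{ww} satisfy
$E+\|(Y,R)\|_{L^2}^2\approx\cN^2$ and
\[
\Big|\frac{dE}{dt}\Big|\lesssim\big(\bA|Y-R|_1+\bA^3\big)\cN^2+\bA^2\cN\cN' .
\]
\end{proposition}

\begin{proof}
By well-posedness it suffices to consider smooth solutions. Define
\[
b=2\Re P[R(1-\bar Y)],\qquad a=i\big(\bar P[\bar RR_\alpha]-P[R\bar R_\alpha]\big),\qquad
m=P[R\bar Y_\alpha]-\bar P[R_\alpha\bar Y],
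\]
and let $M=2\Re m$ and $D_t=\partial_t+b\partial_\alpha$. The function $a$ is real,
$J^{-1}=|1-Y|^2$, and \eqref{ww} implies (see \cite{HIT})
\[
D_tW=\bar R-b,\quad D_tQ=iW+\bar P[|R|^2],\quad D_tR=i(1+a)Y-ia,\quad D_tJ=(M-b_\alpha)J .
\]
If $Y=R$, then $m=ia$ and $M=0$. Also, inserting $R_t\approx iY$ in the formula for $a$ shows that
$D_ta+M$ is at least cubic. Thus
\begin{equation}\label{null}
\|M\|_{L^\infty}\lesssim\bA|Y-R|_1,\qquad\|D_ta+M\|_{L^\infty}\lesssim\bA^3 .
\end{equation}

\emph{Step 1. The commutator.} Following Wu~\cite{Wu}, we use the operators $\cT=PD_t$ and
$L=iPJ^{-1}\partial_\alpha$ on holomorphic functions. Then $\cT Q=iW$ and $\cT W=iLQ$. From
$D_t(J^{-1}f_\alpha)=J^{-1}\partial_\alpha D_tf-MJ^{-1}f_\alpha$ we obtain
\begin{equation}\label{comm}
\mathcal Cf:=[\cT,L]f=-iP\big[Mg+b\,\partial_\alpha\bar Pg-J^{-1}\partial_\alpha\bar P[bf_\alpha]\big],
\qquad g=J^{-1}f_\alpha .
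\end{equation}
The coefficients of $\mathcal C$ are at least quadratic, since $\bar Pf_\alpha=0$ and $P\bar P=0$.
The pair $(g,\bar P[bf_\alpha])$ equals $(R(1-\bar Y),\bar P[|R|^2])$ for $f=Q$, and
$(Y(1-\bar Y),\bar P[\bar RY])$ for $f=W$.

Let $(w,q)=L^{N+1}(W,Q)$. These are finite sums of multilinear expressions in $Y$, $R$ and their
conjugates, built from products, projections and $N$ derivatives. The commutator
\begin{equation}\label{comm2}
[\cT,L^{N+1}]=\sum_{l=0}^NL^{N-l}\mathcal CL^l,
\end{equation}
applied to $W$ or $Q$, is of the same form, is at least cubic, and contains $N+1$ derivatives. Let
$\xi_{(1)}$ and $\xi_{(2)}$ be the two largest input frequencies. We write $\err$ for a finite sum of
at least cubic multipliers with symbols $O(\langle\xi_{(1)}\rangle^{N-1}\langle\xi_{(2)}\rangle^2)$,
so that
\[
\|\err\|_{H^{1/2}}\lesssim\bA^2\cN' .
\]
Modulo $\err$, we may assume in \eqref{comm2} that one input has much higher frequency than all the
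others and carries at least $N$ derivatives. This input is holomorphic, because of the outer $P$,
and so it cannot lie under a $\bar P$. Marking it by a subscript $h$, the corresponding parts of
the coefficients are
\[
M_h=\bar Y_\alpha R_h-\bar R_\alpha Y_h,\qquad(J^{-1})_h=-(1-\bar Y)Y_h,\qquad b_h=(1-\bar Y)R_h .
\]
Substitution in \eqref{comm} gives
\[
(\mathcal CQ)_h=i(1-\bar Y)\big(iaY_h-(m+M)R_h\big),\qquad
(\mathcal CW)_h=i(1-\bar Y)\big(-(\bar m+M)Y_h+\gamma R_h\big),
\]
where $\gamma=\bar P[\bar YY_\alpha]-P[Y\bar Y_\alpha]$. The leading parts of $w$ and $q$ are
\begin{equation}\label{lead}
(w,q)_h=i(1-\bar Y)J^{-N}(i\partial_\alpha)^N(Y_h,R_h).
\end{equation}
This determines the term $l=0$ in \eqref{comm2}. In a term with $l\geq1$, the high input can carry
$N$ derivatives only if it lies in the argument $f$ of $\mathcal C$, in the term $-iP[Mg]$. Each
such $l$ contributes $-P[Mw]$ or $-P[Mq]$, respectively. With $m_N=m+(N+1)M$ we arrive at
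\begin{equation}\label{wq}
\cT w=iLq-P[\bar m_Nw]+P[\gamma q]+\err,\qquad
\cT q=iP[(1+a)w]-P[m_Nq]+\err .
\end{equation}

\emph{Step 2. The energy.} Define
\[
E=\int(1+a)J|w|^2+\big||D|^{1/2}q\big|^2\,d\alpha .
\]
All terms in $w$ and $q$ other than \eqref{lead} have at most $N-1$ derivatives on the highest
input. This gives the norm equivalence, and also $\|w\|_{H^{-1/2}}+\|q\|_{L^2}\lesssim\cN'$. Since
$|D|q=iq_\alpha$ and $b$ is real,
\[
\frac{dE}{dt}=\int J\big(D_ta+(1+a)M\big)|w|^2+2\Re\big((1+a)J\bar wD_tw\big)
+2\Re\big(\cT q\,\overline{iq_\alpha}\big)\,d\alpha .
\]
The first term is $O(\bA^3\cN^2)$ by \eqref{null}. In the others we use \eqref{wq},
$D_tw=\cT w+\bar P[bw_\alpha]$ and $iLq=-J^{-1}q_\alpha+\bar P[J^{-1}q_\alpha]$. The leading terms
$\mp2\Re\int(1+a)\bar wq_\alpha$ cancel. The terms with $\bar P$ add up to
\[
2\Re\int\overline{\bar P[((1+a)J-1)w]}\;\bar P[bw_\alpha+(J^{-1}-1)q_\alpha]\,d\alpha .
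\]
This is $O(\bA^2\cN\cN')$, because $\|\bar P[cf]\|_{L^2}\lesssim|c|_k\|f\|_{H^{-k}}$ for holomorphic
$f$ and $k\geq0$. The same bound holds for the terms with $\gamma$ and $\err$, and for the
contribution of the commutator $[|D|^{1/2},m_N]q$. Up to these errors and $O(\bA^3\cN^2)$, the terms
with $m_N$ give
\[
-(2N+3)\int M\big(|w|^2+||D|^{1/2}q|^2\big)\,d\alpha,
\]
and \eqref{null} concludes the proof.
\end{proof}

\section{Normal forms and the approximate solution}\label{s:nf}

\subsection{The normal form}

We write \eqref{ww} as $W_t+Q_\alpha=G$, $Q_t-iW=K$, where
\[
G=(1+\W)\Xi,\qquad K=-\frac{V^2}{1+\W}+V\Xi-P\Big[\frac{|V|^2}J\Big],\qquad
\Xi=P\Big[\frac{V\bar\W-\bar V\W}J\Big].
\]
The quadratic parts are $G_2=P[V\bar\W-\bar V\W]$ and $K_2=-V^2-P[|V|^2]$. The normal form
variables of \cite{HIT,IT},
\[
\tilde W=W-2P[\Re W\,\W],\qquad\tilde Q=Q-2P[\Re W\,V],
\]
solve $\tilde W_t+\tilde Q_\alpha=\tilde G$ and $\tilde Q_t-i\tilde W=\tilde K$, with
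\begin{equation}\label{GK}
\tilde G=G-G_2-2P[\Re G\,\W+\Re W\,G_\alpha],\qquad
\tilde K=K-K_2-2P[\Re G\,V+\Re W\,K_\alpha].
\end{equation}
The cubic parts of these expressions are
\begin{equation}\label{GK3}
\begin{aligned}
\tilde G_3&=-P\big[\bar G_2\W+2\Re W\,\partial_\alpha G_2+2(V\bar\W-\bar V\W)\Re\W\big],\\
\tilde K_3&=-P\big[\bar G_2V+2\Re W\,\partial_\alpha K_2-V^2\W-2|V|^2\Re\W\big].
\end{aligned}
\end{equation}
Let $\omega=|D|^{1/2}$ and $\Omega=\operatorname{diag}(\omega,-\omega)$. We diagonalize by setting
$\uu=(u^+,u^-)$ with $u^\pm=\frac12(W\pm\omega Q)$, and define $\tilde\uu$ in the same way from
$(\tilde W,\tilde Q)$. Then
\begin{equation}\label{nf}
\tilde\uu=\uu+\BB(\uu),\qquad(\partial_t-i\Omega)\tilde\uu=\NN(\uu),\qquad
N^\pm=\tfrac12(\tilde G\pm\omega\tilde K).
\end{equation}
Here $\BB$ is quadratic, and $\NN=\NN_3+\NN_{\geq4}$, where $\NN_3$ is cubic with a symbol of at most
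cubic growth. For $|\uu|_3\ll1$,
\begin{equation}\label{tame}
\|\BB(\uu)\|_{H^k}\lesssim|\uu|_1\|\uu\|_{H^{k+1}},\qquad
\|\NN_{\geq4}(\uu)\|_{H^k}\lesssim|\uu|_3^3\|\uu\|_{H^{k+3}} .
\end{equation}

\begin{lemma}\label{l:symbol}
Consider the part of $N_3^+(f,0)$ with exactly one conjugate, with inputs $f$, $\bar f$, $f$ taken
from the frequencies $\xi_1,\xi_2,\xi_3$ of $f$. For $|\xi_j+1|\le3/10$ its symbol can be written as
\[
\frac i2-\frac i2|\xi_1-\xi_2|+\sum_jc_j(\xi_j+1)+O\Big(\sum_j|\xi_j+1|^2\Big),
\]
with constants $c_j$.
\end{lemma}

\begin{proof}
We have $W=f$, $\W=-i|D|f$ and $V=-i\omega f$. The outer projections in \eqref{GK3} act as the
identity. The symbol of $V\bar\W-\bar V\W$ is $\frac12(\xi_1-\xi_2)$ up to second order terms, and
$P|D|=\frac12(|D|-D)$. So to first order in $\xi_j+1$,
\[
\bar G_2\approx-\tfrac14(|D|+D)|f|^2,\qquad\partial_\alpha G_2\approx0,\qquad
\partial_\alpha P[|V|^2]\approx-\tfrac i2(|D|-D)|f|^2 .
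\]
All the other symbols are smooth. At $\xi_j=-1$ the only nonzero terms are
$\bar W\partial_\alpha(V^2)+|V|^2\W=i|f|^2f$, which belong to $\tilde K_3$. The coefficient of
$f|D||f|^2$ is $-\frac i4$ in $\tilde G_3$ and $-\frac i4-\frac i2$ in $\tilde K_3$. It remains to
use the formula for $N^+$ in \eqref{nf}.
\end{proof}

The term $|\xi_1-\xi_2|$ is the mean flow of \cite{Dys}. It will matter only in
Section~\ref{s:sharp}.

\subsection{The approximate solution}

Let $\omega_0(\xi)=1-\frac12(\xi+1)-\frac18(\xi+1)^2$, so that $\omega-\omega_0=O(|\xi+1|^3)$ near
$\xi=-1$. The packet solves $(\partial_t-i\omega_0)Y^\epsilon=\frac i2|Y^\epsilon|^2Y^\epsilon$. The
linearization of this equation is
\begin{equation}\label{linY}
(\partial_t-i\omega_0-\cV[Y^\epsilon])v=0,\qquad\cV[f]v:=\tfrac i2(2|f|^2v+f^2\bar v),
\end{equation}
and its propagator is bounded in $L^2$ by $\sS(T)$ on $[0,T\epsilon^{-2}]$.

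Let $y$ be the part of $Y^\epsilon$ at frequencies $|\xi+1|\le1/10$, and let $\yy=(y,0)$. Uniformly
in time,
\begin{equation}\label{ybd}
\begin{gathered}
\|(D+1)^jy\|_{L^2}\lesssim\epsilon^{j+1/2}\ \ (j\le3),\qquad
|(D+1)^jy|_0\lesssim\epsilon^{j+1}\ \ (j\le2),\\
\|Y^\epsilon-y\|_{H^3}\lesssim\epsilon^{7/2}.
\end{gathered}
\end{equation}

\begin{lemma}\label{l:approx}
There is a holomorphic pair $\zz$ with bounded frequencies such that $\|\zz\|_{L^2}\lesssim\epsilon^{5/2}$ and
\[
(\partial_t-i\Omega)(\yy+\zz)=\NN_3(\yy)+O_{L^2}(\epsilon^{7/2}).
\]
\end{lemma}

\begin{proof}
By \eqref{ybd}, $(\partial_t-i\omega)y=\frac i2|y|^2y+O_{L^2}(\epsilon^{7/2})$. By
Lemma~\ref{l:symbol}, this agrees up to $O_{L^2}(\epsilon^{7/2})$ with the part of $N_3^+(\yy)$
which has one conjugate. The terms of $\NN_3(\yy)$ with two or three conjugates have positive
frequency, so they are removed by $P$. We are left with the terms $yyy$ in $N_3^\pm$ and the terms
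$y\bar yy$ in $N_3^-$. Their phases, with $\xi$ the output frequency, are
\[
\Phi=\omega(\xi_1)+\omega(\xi_2)+\omega(\xi_3)\mp\omega(\xi)\quad\text{and}\quad
\Phi=\omega(\xi_1)-\omega(\xi_2)+\omega(\xi_3)+\omega(\xi),
\]
and both are at least $1$. We define $\zz$ by dividing the symbols of these terms by $i\Phi$. The
remaining error contains a factor $(\partial_t-i\omega)y$, and is $O_{L^2}(\epsilon^{9/2})$.
\end{proof}

Finally, we compare $d$ with the norms of $\uu-\yy$.

\begin{lemma}\label{l:norms}
a) If $d\le\epsilon$, then $\uu-\yy$, $\W+iy$ and $V+iy$ are $O(d+\epsilon^{3/2})$ in $H^1$. For
admissible data we also have $\|(\uu-\yy)(0)\|_{H^2}\lesssim\epsilon^{3/2}$ and $\cN(0)\lesssim1$.

b) If $\|\uu-\yy\|_{H^3}\le\epsilon$, then $d\lesssim\epsilon^{3/2}+\|\uu-\yy\|_{H^2}$.
\end{lemma}

\begin{proof}
In view of \eqref{ybd}, we only have to estimate $V-R=VY=R\W$. In b) it is $O(\epsilon^{3/2})$ in
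$H^{3/2}$. In a) we have $|\W|_0+|Y|_0\lesssim\epsilon$. The frequencies $|\xi|\le1$ of the
holomorphic product $VY$ depend only on the same frequencies of $V$ and $Y$, and there $V$ is
controlled by $\|Q\|_{\dot H^{1/2}}$. So this part of $VY$ is $O_{L^2}(\epsilon^{3/2})$, and
$\|R+iy\|_{H^{3/2}}\lesssim d+\epsilon^{3/2}$. We now use
\[
\|R\W\|_{H^k}\lesssim\epsilon(\|R\|_{H^k}+\|\W\|_{H^k})
\]
with $k=1$. For admissible data we can take $k=3/2$, since
$\|\W\|_{H^{3/2}}\lesssim\epsilon^{1/2}$ by interpolation.
\end{proof}

\section{The exact solution}\label{s:exact}

In this section we prove Theorem~\ref{t:transfer}. Let $\mu=\epsilon^{3/4}$, and let $\Pi$ be the
sharp projection to $|\xi+1|\le\mu$. In this range the dispersion relation can be replaced by
$\omega_0$. All the other waves move transversally to the packet. They are selected by $\Pi^+=P-\Pi$
on the first branch and by $\Pi^-=P$ on the second.

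\begin{lemma}\label{l:trans}
Let $\mathcal M(f_1,f_2,g)$ be a trilinear multiplier with bounded symbol, in which any argument may
be conjugated. Let $f_1,f_2$ have frequencies in $|\xi+1|\le\mu/2$, and assume that $f=f_j$ and
$f=\epsilon^{-2}(\partial_t-i\omega)f_j$ satisfy
\begin{equation}\label{packet}
\|f\|_{L^2}\lesssim\epsilon^{1/2},\qquad|f|_0\lesssim\epsilon .
\end{equation}
Then for $\sigma,\sigma'\in\{\pm\}$ and $0\le t\le T\epsilon^{-2}$,
\[
\Big\|\int_0^te^{i\sigma(t-s)\omega}\Pi^\sigma\mathcal M(f_1,f_2,g)\,ds\Big\|_{L^2}
\lesssim T^{3/4}\epsilon^{1/16}\big(T\|g\|_{L^\infty L^2}+\|(\partial_t-i\sigma'\omega)g\|_{L^1L^2}\big).
\]
\end{lemma}

\begin{proof}
Suppose first that $f_1,f_2,g$ are free waves, where the data of $f_j$ satisfy \eqref{packet}. Let
$\xi_1,\xi_2,\eta$ be the input frequencies, and let $\iota_j=\pm1$ record the conjugates. The output
frequency and the phase are
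\[
\xi=\iota_1\xi_1+\iota_2\xi_2+\iota_3\eta,\qquad
\Phi=\iota_1\omega(\xi_1)+\iota_2\omega(\xi_2)+\iota_3\sigma'\omega(\eta)-\sigma\omega(\xi).
\]
The time integration produces the factor $k_t(\Phi)=\int_0^te^{is\Phi}ds$. We apply Schur's test to
the resulting operator on $\hat g(0)$. For fixed $\xi$, the integral of the absolute value of its
kernel is at most a multiple of $t|f_1|_0|f_2|_0\lesssim T$.

For fixed $\eta$ and $\xi_2$, the variable $\xi_1$ ranges over at most two intervals. On each of them
\[
|\partial_{\xi_1}\Phi|=|\omega'(\xi_1)-\sigma\omega'(\xi)|\gtrsim\mu,
\]
because $\omega'$ is negative and strictly monotone on $\xi<0$, with $\omega''(-1)\neq0$. Hence
$\|k_t(\Phi)\|_{L^2_{\xi_1}}\lesssim(t/\mu)^{1/2}$. For fixed $\eta$ the integral of the kernel is
therefore at most a multiple of
\[
(t/\mu)^{1/2}\|f_1\|_{L^2}|f_2|_0\lesssim T^{1/2}\epsilon^{1/8}.
\]
So the operator norm is $O(T^{3/4}\epsilon^{1/16})$.

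In general, let $\mathsf f(s)$ be the product of the Fourier transforms of the three profiles. Then
\[
\int_0^te^{is\Phi}\mathsf f(s)\,ds=k_t(\Phi)\mathsf f(t)-\int_0^tk_s(\Phi)\mathsf f'(s)\,ds,
\]
and we apply the previous bound to each term.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:transfer}]
Let $\delta_0=1/500$ and $\Lambda=\epsilon^{-4\delta_0}$. We make the bootstrap assumption
\begin{equation}\label{boot}
\|\uu-\yy\|_{H^{10}}\le\epsilon^{5/4}\qquad\text{on }[0,t_0],\quad t_0\le T\epsilon^{-2}.
\end{equation}
At $t=0$ it holds with room to spare, by Lemma~\ref{l:norms} and interpolation. It also prevents the
solution from breaking down. So it suffices to improve it and to prove the bound for $d$ on
$[0,t_0]$. Set
\[
\vv=\tilde\uu-\yy-\zz,\qquad\varrho=\epsilon^{3/2}+\sup_{[0,t_0]}\|\vv\|_{H^2}.
\]
By \eqref{boot} we have $|\uu|_9\lesssim\epsilon$ and $\|\uu\|_{H^{10}}\lesssim\epsilon^{1/2}$. So
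\eqref{tame} gives
\begin{equation}\label{uv}
\|\uu-\yy-\vv\|_{H^8}\lesssim\epsilon^{3/2},\qquad\|\vv(0)\|_{H^2}\lesssim\epsilon^{3/2}.
\end{equation}

\emph{Step 1. High frequencies.} By \eqref{boot} and \eqref{ybd}, $\bA\lesssim\epsilon$ and
$|Y-R|_1\lesssim\epsilon^{5/4}$. Splitting at frequency $T^2$ gives
$\cN'\lesssim T^{-1}\cN+T^{2N}$. Since $T\le\epsilon^{-1/4}$, Proposition~\ref{p:energy} yields
\[
\frac{dE}{dt}\lesssim\epsilon^2T^{-1}\big(E+T^{4N+2}\big).
\]
Hence $\cN\lesssim T^{2N+1}\le\epsilon^{-(2N+1)\delta_0}$. The same bound follows for $\uu$ in $H^N$
and for $\vv$ in $H^{N-1}$. We split at frequency $\Lambda$ and note that $(2N-45)\delta_0>3/2$. This
gives
\begin{equation}\label{interp}
\|\vv\|_{H^8}\lesssim\Lambda^6\varrho,\qquad\|\uu-\yy\|_{H^{10}}\lesssim\Lambda^8\varrho .
\end{equation}

\emph{Step 2. The equation for $\vv$.} Let $y_0$ be the part of $y$ at frequencies
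$|\xi+1|\le\mu/2$, and let $\yy_0=(y_0,0)$. It satisfies the hypotheses on $f_j$ in
Lemma~\ref{l:trans}, and
\begin{equation}\label{y0}
|y-y_0|_0+|Y^\epsilon-y_0|_0\lesssim\mu^{-5/2}\epsilon^{7/2}=\epsilon^{13/8}.
\end{equation}
Let $\NN_3'$ denote the differential of $\NN_3$. We expand $\NN_3(\uu)$ around $\yy$, and use
\eqref{nf} and Lemma~\ref{l:approx}, to get
\begin{equation}\label{veq}
(\partial_t-i\Omega)\vv=\NN_3'(\yy_0)\vv+\mathbf f,\qquad
\|\mathbf f\|_{H^5}\lesssim\epsilon^{7/2}+\epsilon^{9/4}\Lambda^6\varrho .
\end{equation}
Indeed, the residual in Lemma~\ref{l:approx}, $\NN_{\geq4}(\uu)$ and $\NN_3'(\yy)(\uu-\yy-\vv)$ are
$O(\epsilon^{7/2})$. The terms which are at least quadratic in $\uu-\yy$ are
$O(\epsilon^{9/4}\|\uu-\yy\|_{H^8})$. Replacing $\yy$ by $\yy_0$ costs
$O(\epsilon^{21/8}\|\vv\|_{H^8})$. In particular,
\begin{equation}\label{vX}
T\|\vv\|_{L^\infty H^5}+\|(\partial_t-i\Omega)\vv\|_{L^1H^5}\lesssim T\Lambda^6\varrho .
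\end{equation}

\emph{Step 3. Transversal waves.} We apply Duhamel's formula to \eqref{veq}, and use
Lemma~\ref{l:trans} with $g=\langle D\rangle^5v^\pm$. By \eqref{uv} and \eqref{vX},
\begin{equation}\label{far}
\|(\Pi^+v^+,v^-)\|_{L^\infty H^2}\lesssim\mathcal E:=T\epsilon^{3/2}+T^2\epsilon^{1/16}\Lambda^6\varrho .
\end{equation}

\emph{Step 4. The envelope.} Let $v_0=\Pi v^+$, and apply $\Pi$ to the first component of
\eqref{veq}. The part \eqref{far} of $\vv$ contributes $O_{L^2}(\epsilon^2\mathcal E)$ to the right
hand side. For the part $v_0$, only the terms with one conjugate have output frequency near $-1$. By
Lemma~\ref{l:symbol} they equal $\Pi\cV[y_0]v_0+O_{L^2}(\epsilon^2\mu\varrho)$. Using also \eqref{y0}
and $\mu^3=\epsilon^{9/4}$, we obtain
\[
(\partial_t-i\omega_0-\cV[Y^\epsilon])v_0=-\Pi^+\cV[y_0]v_0+O_{L^1L^2}(T\mathcal E).
\]
To remove the first term on the right, we set
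\[
v_1(t)=\int_0^te^{i(t-s)\omega}\,\Pi^+\cV[y_0]v_0\,ds .
\]
This function has frequencies in $|\xi+1|\le2\mu$, and $\|v_1\|_{L^\infty L^2}\lesssim\mathcal E$ by
Lemma~\ref{l:trans} and \eqref{vX}. Therefore
\[
(\partial_t-i\omega_0-\cV[Y^\epsilon])(v_0+v_1)=O_{L^1L^2}(T\mathcal E).
\]
The bound for the propagator of \eqref{linY} now gives
$\|v_0\|_{L^\infty L^2}\lesssim T\sS(T)\mathcal E$. Together with \eqref{far},
\[
\varrho\lesssim T^2\sS(T)\epsilon^{3/2}+T^3\sS(T)\Lambda^6\epsilon^{1/16}\varrho .
\]
The last coefficient is at most $\epsilon^{1/16-27\delta_0}$, which tends to zero. So
$\varrho\lesssim T^2\sS(T)\epsilon^{3/2}$. By \eqref{interp},
$\|\uu-\yy\|_{H^{10}}\lesssim\epsilon^{3/2-34\delta_0}$, which improves \eqref{boot}. The bound for
$d$ follows from \eqref{uv} and Lemma~\ref{l:norms}.
\end{proof}

\section{The mean flow and the lower bounds}\label{s:sharp}

\subsection{A necessary condition}

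By Lemma~\ref{l:symbol} and the Taylor expansion of $\omega$, the first correction to the NLS
equation has the form
\[
\mathcal F(U)=-\frac i2U|D||U|^2+\beta_1U_{xxx}+\beta_2|U|^2U_x+\beta_3U^2\bar U_x .
\]
The values of the constants $\beta_j$ will play no role. For a solution $\dot U$ of the linearization
of \eqref{nls} around $U$, define
\[
I_T(U,\dot U)=\int_0^T\Im\int\mathcal F(U)\,\overline{\dot U}\,dx\,dt .
\]

\begin{lemma}\label{l:mel}
Let $U_0\in H^5$, $T\geq1$, and $\|\dot U(t)\|_{H^5}\le1$ on $[0,T]$. Suppose that $\epsilon$ is
small and that some solution of \eqref{ww} satisfies $d\le\epsilon$ on $[0,T\epsilon^{-2}]$. Then,
with $\varrho=\epsilon^{3/2}+\sup d$,
\[
|I_T(U,\dot U)|\lesssim\epsilon^{-3/2}\varrho\,\big(\|\dot U(0)\|_{L^2}+\|\dot U(T)\|_{L^2}\big)
+T\epsilon^{-2}\varrho^2 .
\]
The constants depend only on $\|U_0\|_{H^5}$.
\end{lemma}

\begin{proof}
Define $\dot y$ from $\dot U$ in the same way as $y$ is defined from $U$. Both satisfy \eqref{ybd}
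with two more derivatives, and the truncation errors are $O(\epsilon^{11/2})$. Let
$\vv=\tilde\uu-\yy$. By Lemma~\ref{l:norms}, $\|\vv\|_{L^2}\lesssim\varrho$, and the functions
$W,\W,V$ are within $O(\varrho)$ of their values for $\yy$ in $H^1$. This suffices to estimate every
term of \eqref{GK} in $L^2$, and hence every term of $\NN$ at bounded frequencies.

We differentiate $\Theta(t)=\Im\int v^+\overline{\dot y}\,d\alpha$ in time. We call a term negligible
if it is $O(\epsilon^2\varrho^2)$; note that $\epsilon^5\le\epsilon^{7/2}\varrho\le\epsilon^2\varrho^2$.
We have $\dot y_t=(i\omega+\cV[y])\dot y+O_{L^2}(\epsilon^{7/2})$, and the operator $i\omega+\cV[y]$
is skew-symmetric for the form $\Im\int f\bar g$. So, up to negligible terms,
\[
\Theta'=\Im\int\big(N^+(\uu)-(\partial_t-i\omega)y-\cV[y]v^+\big)\overline{\dot y}\,d\alpha .
\]

The quintic and higher terms in $N^+$ contribute $O(\epsilon^5)$. The quartic term $N_4^+(\yy)$ has
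frequencies within $2/5$ of the even integers, so it is orthogonal to $\dot y$. The difference
$N_4^+(\uu)-N_4^+(\yy)$ contributes $O(\epsilon^{7/2}\varrho)$. The cubic terms which are at least
quadratic in $\uu-\yy$ contribute $O(\epsilon^2\varrho^2)$.

Next consider $\NN_3'(\yy)(\uu-\yy)$. Only the frequencies of $\uu-\yy$ within $3/10$ of $-1$ or $-3$
contribute. At these frequencies $\BB(\yy)$ vanishes, while $\BB(\uu)-\BB(\yy)=O_{L^2}(\epsilon\varrho)$.
So we may replace $\uu-\yy$ by $\vv$. The part of $v^+$ near $-1$ cancels $\cV[y]v^+$, up to a symbol
which by Lemma~\ref{l:symbol} is bounded by the distances to $-1$ of the frequencies of $y$, $y$ and
$\dot y$. This leaves $O(\epsilon^{7/2}\varrho)$. For the part of $v^-$ near $-1$ the phase is close
to $\pm2$, and for the parts of $v^\pm$ near $-3$ it is close to $-3\pm\sqrt3$. In all these cases it
stays away from zero, and we integrate by parts in time. At bounded frequencies
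$(\partial_t-i\Omega)\vv=O_{L^2}(\epsilon^{5/2})$. Hence the new integrands are negligible, and the
boundary terms are $O(\epsilon^{5/2}\varrho)=O(\varrho^2)$.

We are left with $N_3^+(\yy)-(\partial_t-i\omega)y$, in which the terms $yyy$ are orthogonal to
$\dot y$. By Lemma~\ref{l:symbol} the rest equals
\[
\epsilon^4e^{i(t-\alpha)}\mathcal F(U)\big(\epsilon^2t,\epsilon(\alpha-t/2)\big)+O_{L^2}(\epsilon^{9/2}).
\]
Integrating in time we get
\[
\Theta(T\epsilon^{-2})-\Theta(0)=\epsilon^2I_T(U,\dot U)+O(T\varrho^2).
\]
Since $|\Theta(t)|\lesssim\epsilon^{1/2}\varrho\,\|\dot U(\epsilon^2t)\|_{L^2}$, the lemma follows.
\end{proof}

\subsection{Multiple pole solitons}

We now look for a linearized solution which is exponentially small at both ends of the time interval,
but for which $I_T$ is not.

\begin{proposition}\label{p:example}
There is a universal $C_*$ with the following property. Let $\m>0$, let $n\geq n_0(\m)$ be odd, and
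let $T=C_*n^3/\m^2$. Then there are a solution $U$ of \eqref{nls} and a linearized solution $\dot U$
such that $\|U_0\|^2_{L^2}\le\m$, $\|\partial_x^kU_0\|_{L^2}\le C_k\m^{k+1/2}$ for all $k$, and
\[
\sup_{[0,T]}\|\dot U\|_{H^5}<1,\qquad\|\dot U(0)\|_{L^2}+\|\dot U(T)\|_{L^2}<e^{-n},\qquad
|I_T(U,\dot U)|>n^{-22}.
\]
\end{proposition}

We use the matrix formula for multiple pole solitons; see \cite{ADM,Sch}, and \cite{BB} for their
behavior at large order. We verify the properties that we need.

\begin{proof}
\emph{Step 1. The solutions.} Identify $\mathbb C^n$ with the polynomials modulo $z^n$, with the
orthonormal basis $e_j=z^{j-1}$, $1\le j\le n$. Let $\zeta=(1+z)/(1-z)$. For complex $|\tau|\le1$ let
$A$ and $E$ be the operators of multiplication by
\[
\zeta\qquad\text{and}\qquad f=e^{-2x\zeta-4it\zeta^2}(1+\tau z^{n-1}).
\]
Then $\|A\|\le2n$ and $A+A^*=gg^*$, where $g=\sqrt2\sum e_j$. Define
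\[
\Gamma=I+E^*E,\quad p=E^*g,\quad\psi=\Gamma^{-1}p,\quad\chi=\Gamma^{-1}g,\quad
u=2g^*\psi,\quad\ell=\log\det\Gamma .
\]
We have $p_x=-2A^*p$, $p_t=ip_{xx}$, and
\[
A^*\Gamma+\Gamma A=gg^*+pp^*,\qquad\Gamma_x=-2pp^*,\qquad\Gamma_t=-2i(p_xp^*-pp_x^*).
\]
It follows that
\begin{equation}\label{ode}
\psi_x=2A\psi-u\chi,\qquad\chi_x=\bar u\psi,\qquad\ell_{xx}=-2(p^*\psi)_x=|u|^2 .
\end{equation}
Differentiating $\Gamma\psi=p$ gives $\Gamma(i\psi_t+\psi_{xx})=4p\,(p^*\psi)_x=-2|u|^2p$. So $u$
solves \eqref{nls2}.

From $(\Gamma^{-1})_x=2\psi\psi^*$ we get $\int\psi\psi^*dx\le\frac12I$, and in particular
$\|u\|_{L^2}^2\le4n$. By \eqref{ode}, $\partial_x^ku$ is a sum of products of the functions
$g^*A^j\psi$, $g^*A^j\chi$ and their conjugates. If these factors are given the weight $j+1$, then each
product has total weight $k+1$, and it contains a factor with $\psi$. We also have $|\chi|\le|g|$ and
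$|\psi|\le|g|\min\{1,\|E\|,\|E^{-1}\|\}$. Cauchy's estimate gives
$\|E^{\pm1}\|\le2^n\sup_{|z|=1/2}|f^{\pm1}|$, and $\Re\zeta\geq1/3$ on this circle. Hence
\begin{equation}\label{ubd}
\|\partial_x^ku\|_{L^2}\lesssim_kn^{k+1/2},\qquad
|\partial_x^ku|\lesssim_kn^{k+1}e^{C(n+|t|)-|x|/2}.
\end{equation}

\emph{Step 2. The dependence on $\tau$.} We have $\partial_\tau E=f_0e_ne_1^*$, where
$f_0=e^{-2x-4it}$. Let
\[
\kappa=\|(I+EE^*)^{-1/2}\,\partial_\tau E\,\Gamma^{-1/2}\| .
\]
A dot will denote the derivative in $\tau$ along a unit direction. The derivatives of $\Gamma^{-1}$ and
of $\Gamma^{-1}E^*=E^*(I+EE^*)^{-1}$ are
\[
-\Gamma^{-1}(\dot E^*E+E^*\dot E)\Gamma^{-1}\quad\text{and}\quad
\Gamma^{-1}\dot E^*(I+EE^*)^{-1}-\Gamma^{-1}E^*\dot E\,\Gamma^{-1}E^*,
\]
and both have norm at most $2\kappa$. Since $\partial_\tau E$ has rank one, we obtain
\begin{equation}\label{dot}
|\partial_x^k\dot u|\lesssim_kn^{k+1}\kappa,\qquad|\dot\ell|\le2\kappa,\qquad
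\Delta_\tau\ell=4\kappa^2 .
\end{equation}
Reversing the order of the basis transforms $E$ into its transpose. Therefore
\[
\kappa=|f_0|\varsigma^2,\qquad
\varsigma=|\Gamma^{-1/2}e_1|=\sup\{|h(0)|:\ |h|^2+|Eh|^2\le1\}.
\]
As $(Eh)(0)=f_0h(0)$, we have $\varsigma\le\min\{1,|f_0|^{-1}\}$. Also $\|E\|\lesssim1$ for
$|t|\le n^{-2}$ and $|x|\le n^{-1}$. Thus
\begin{equation}\label{kappa}
\kappa\le e^{-2|x|}\ \text{ everywhere},\qquad\kappa\approx1\ \text{ for }|t|\le n^{-2},\ |x|\le n^{-1}.
\end{equation}

We claim that there is a universal $L$ such that
\begin{equation}\label{ends}
\kappa\le e^{-4n}\qquad\text{for }|t|=Ln .
\end{equation}
Write $n=2l+3$. The Pad\'e polynomial of the exponential,
\[
\pi_l(w)=\sum_{j=0}^l\frac{(2l-j)!}{j!\,(l-j)!}w^j,
\]
satisfies $|\pi_l(w)|\le(2l+|w|)^l$ and
\[
\pi_l(w)-e^w\pi_l(-w)=\pm\frac{l!}{(2l+1)!}w^{2l+1}+O(w^{2l+2}).
\]
We use it with $w(z)=-2x(\zeta-1)-4it(\zeta^2-1)$. Then $w(0)=0$, $r:=|w'(0)|=|4x+16it|\geq Ln$, and
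$|w|\lesssim r$ on $|z|=1/2$. Let $|h|^2+|Eh|^2\le1$. Since $Eh=f_0e^wh+O(z^{n-1})$,
\[
h\,\pi_l(w)-f_0^{-1}(Eh)\,\pi_l(-w)=\pm\frac{l!}{(2l+1)!}h(0)w'(0)^{2l+1}z^{2l+1}+O(z^{2l+2}).
\]
On $|z|=1/2$ the left hand side is bounded by $2(1+|f_0|^{-1})(Cr)^l$. Cauchy's estimate gives
$\varsigma\le(1+|f_0|^{-1})(Cn/r)^{l+1}$, with a larger $C$. Hence
\[
\kappa\le\min\{1,|f_0|\}\,\varsigma\le2(C/L)^{l+1},
\]
which proves \eqref{ends}.

\emph{Step 3. Rescaling.} From now on the constants may depend on $\m$. Let $\theta=\m/(4n)$ and
$T=16Ln\theta^{-2}$, so that $C_*=256L$. The function
\[
U(t,x)=2^{-1/2}\theta\,u(\theta^2t/8-Ln,\theta x)
\]
solves \eqref{nls}. It has mass at most $\m/2$, and by \eqref{ubd} it satisfies the required bounds
for the derivatives. Its $\tau$ derivative $\dot U$ solves the linearized equation. By \eqref{dot},
\eqref{kappa} and \eqref{ends},
\[
\|\dot U(t)\|_{H^5}\lesssim n^{1/2},\qquad
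\|\dot U(0)\|_{L^2}+\|\dot U(T)\|_{L^2}\lesssim n^{1/2}e^{-2n}.
\]
We regard $\ell$ and $\kappa$ as functions of the new variables, so that $|U|^2=\frac12\ell_{xx}$.

\emph{Step 4. A distant soliton.} Let $U^c$ be a standing soliton of \eqref{nls}, with mass $\m/4$ and
center $x=n^5$. Let $U^\sharp$ be the solution with data $U(0)+U^c(0)$, and let $\dot U^\sharp$ be the
linearized solution around it with data $\dot U(0)$. On $[0,T]$, the products of $U^c$ with $U$ and
with $\dot U$ are $O(e^{-cn^4})$ in $H^5$, by \eqref{ubd}, \eqref{dot} and \eqref{kappa}. Gronwall's
inequality loses only $e^{CT}=e^{O(n^3)}$. Hence
\[
U^\sharp=U+U^c+O(e^{-cn^4}),\qquad\dot U^\sharp=\dot U+O(e^{-cn^4})\qquad\text{in }H^5 .
\]
So $U^c$ enters $I_T$ only through the nonlocal term. With $\Phi=|D||U^c|^2$,
\begin{equation}\label{diff}
\begin{aligned}
I_T(U^\sharp,\dot U^\sharp)-I_T(U,\dot U)
&=-\frac12\int_0^T\!\!\int\Re(U\overline{\dot U})\,\Phi\,dx\,dt+O(e^{-cn^4})\\
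&=-\frac18\dot{\mathcal S}(\tau)+O(e^{-cn^4}),
\end{aligned}
\end{equation}
where
\[
\mathcal S(\tau)=\int_0^T\!\!\int(\ell-\ell|_{\tau=0})\,\Phi_{xx}\,dx\,dt .
\]
Away from the origin, the kernel of $|D|\partial_x^2$ is $-6/(\pi x^4)$. Thus
$-\Phi_{xx}\approx n^{-20}$ for $|x|\le n^5/2$, while $\Phi_{xx}$ is bounded everywhere. By
\eqref{kappa}, $\kappa\approx1$ on a set of measure $\approx1$ near $(T/2,0)$, and the integral of
$\kappa^2$ over $|x|\geq n^5/2$ is $O(e^{-cn^4})$. By \eqref{dot},
\[
-\Delta_\tau\mathcal S=-4\int_0^T\!\!\int\kappa^2\Phi_{xx}\,dx\,dt\gtrsim n^{-20},\qquad|\tau|\le1 .
\]
By the divergence theorem, the radial derivative of $\mathcal S$ has size $\gtrsim n^{-20}$ at some
point of the unit circle. We choose this point and this direction. By \eqref{diff}, one of the two
pairs $(U,\dot U/n)$ and $(U^\sharp,\dot U^\sharp/n)$ has $|I_T|\gtrsim n^{-21}$, and it has all the
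required properties.
\end{proof}

\subsection{Proof of Theorem~\ref{t:sharp}}

a) Let $n$ be the largest odd integer with $C_*n^3/\m^2\le T$, and take $U$ from
Proposition~\ref{p:example}. We may assume that $\sup d\le\epsilon$. Lemma~\ref{l:mel} gives
\[
n^{-22}\lesssim\epsilon^{-3/2}\varrho\,e^{-n}+n^3\epsilon^{-2}\varrho^2 .
\]
For large $T$ this implies $\varrho\geq2\min\{\epsilon^{3/2}e^{n/2},\epsilon T^{-5}\}$. This minimum is
at least $\epsilon^{3/2}$, because $\epsilon\le T^{-20}$. So it is a lower bound for
$\sup d=\varrho-\epsilon^{3/2}$.

\medskip

b) Let $\mathcal O_k$ be the set of $U_0\in H^\infty$ for which there are $\epsilon<1/k$, a time
\[
1\le T<\min\{\varpi(\epsilon)\log^3(1/\epsilon),\epsilon^{-1/k}\},
\]
and a linearized solution $\dot U$ with
\[
\sup_{[0,T]}\|\dot U\|_{H^5}<1,\qquad\|\dot U(0)\|_{L^2}+\|\dot U(T)\|_{L^2}<\epsilon,\qquad
|I_T(U,\dot U)|>\epsilon^{1/k}.
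\]
This set is open, by continuous dependence in $H^5$ on the fixed interval $[0,T]$.

It is also dense. Let $U'$ be any solution with data in $H^\infty$. Fix a small $\m$, then take
$\epsilon$ small, and let $(U,\dot U)$ be given by Proposition~\ref{p:example}, with $n$ the first odd
integer larger than $\log(1/\epsilon)$. This pair satisfies the above conditions. Translate it by $x_0$,
and let $x_0\to\infty$ with $T$ fixed. The products of $U'$ with $U$ and with $\dot U$ tend to zero in
$C([0,T];H^5)$. By Gronwall's inequality, the solution with data $U'(0)+U(0)$ differs from $U'+U$ by
$o(1)$ in this space, and the linearized solution around it with data $\dot U(0)$ differs from $\dot U$
by $o(1)$. The contribution of $|D||U'|^2$ to $I_T$ also tends to zero. So
$U'(0)+U(0)\in\mathcal O_k$ for large $x_0$. Finally, $U(0)\to0$ in $H^\infty$ as $\m\to0$.

By Baire's theorem $\bigcap_k\mathcal O_k$ is a dense $G_\delta$ set. Let $U_0$ belong to it, let
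$0<\delta\le1/2$, and let $\epsilon$ and $T$ be associated to $\mathcal O_k$. If some solution satisfied
$d\le\epsilon^{1+\delta}$ on $[0,T\epsilon^{-2}]$, then Lemma~\ref{l:mel} would give
\[
\epsilon^{1/k}\lesssim\epsilon^{1/2+\delta}+\epsilon^{2\delta-1/k},
\]
with a constant independent of $k$. This is false for large $k$. The case $\delta>1/2$ follows from the
case $\delta=1/2$. \qed

\end{document}
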